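\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{argmin}

\title{Aggregating Diverse Information under Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent divides attention across correlated Gaussian sources and chooses when to stop and act. Liang, Mu and Syrgkanis (2022) showed that, under restrictions on the prior, one deterministic attention strategy is optimal in every decision problem. We drop these restrictions. For any prior and any number of sources, an explicit deterministic strategy with $4/3$ times the attention budget does at least as well, in every decision problem, as the best strategy for that problem. The factor cannot be lowered to $1.15$. With two sources we determine the best factor exactly; it is about $1.140$. We also give a necessary and sufficient condition for no extra budget to be needed.
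\end{abstract}

\section{Introduction}

We consider an agent who learns about a weighted sum of correlated Gaussian attributes. Each attribute has its own information source, and the agent has limited attention to divide among them. At a time of his choosing he stops and takes an action. In principle, the best way to divide attention depends on the available actions, on the cost of delay, and on what he has seen so far.

Liang, Mu and Syrgkanis (2022), henceforth LMS, found that often it depends on none of these. Their main theorem shows that one deterministic strategy is optimal in every decision problem, provided that the sources are perpetual substitutes, or are perpetual complements, or have a diagonally dominant prior precision matrix. They also give priors for which no such strategy exists. This leaves two questions. How much of the conclusion survives for an arbitrary prior? And for which priors does it hold exactly?

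Our contribution is to show that the conclusion holds for \emph{every} prior, up to a small increase in the attention budget that does not grow with the number of sources. The following rule suffices: at time $t$, divide attention in the proportions that would be best for a one-time decision at date $2t$. An agent who runs this rule one third faster does at least as well as an agent who tailors a history-dependent strategy to his decision problem. Some increase is unavoidable. With two sources we find the exact worst-case factor, about $1.140$, and with three sources the factor can exceed $1.15$. We do not determine the exact worst case for three or more sources.

We also answer the second question. A test consisting of at most one regression per source succeeds if and only if some strategy is optimal in every decision problem. Whenever it succeeds, that strategy has the nested stages described by LMS.

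The difficulty with an arbitrary prior is that the best allocation for an early deadline may use sources that the best allocation for a late deadline ignores. Attention spent on them looks wasted. It is not entirely wasted, because the agent can average the estimates designed for many deadlines, and averaging reduces their noise. We show that this recovers most of the loss.

\subsection{Related Literature}

The model is that of LMS, who build on Greenshtein (1996) to rank strategies by their paths of posterior variance. Our Lemma \ref{lem:dynamic} adapts their argument to agents with different budgets. LMS give a necessary and sufficient condition for exact optimality when there are two sources, and sufficient conditions when there are more. In discrete time, Liang, Mu and Syrgkanis (2017) show that myopic acquisition is generically optimal after sufficiently many periods. Neither paper bounds the loss at early dates for a general prior.

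The problem with a known deadline is a Bayesian $c$-optimal design problem. Sagnol and Pauwels (2019) and Sagnol and Pronzato (2023) showed that it is equivalent to a lasso regression, and the variational formulas in Lemma \ref{lem:static} come from that work. Our test follows the lasso path in the manner of Efron, Hastie, Johnstone and Tibshirani (2004). It is close to Cottle's (1972) test for monotonicity in parametric linear complementarity problems, which Berthier (2025) relates to the lasso. What Theorem \ref{thm:exact} adds is the characterization for the attention problem, including the sign conditions and the stage structure.

Our work also relates to approximation guarantees in experimental design. Mussmann (2026) bounds the ratio of the greedy design's posterior variance to the optimal one, and his bound tends to $e/(e-1)\approx1.58$ as individual observations become small. A variance ratio does not by itself compare payoffs across all decision problems, whereas the comparison of budgets used here does. It also implies a variance ratio of $4/3$ for our rule. Measuring a loss by the extra speed that offsets it is an idea from online scheduling (Kalyanasundaram and Pruhs, 2000). Spreading effort over deadlines on a logarithmic scale is familiar from randomized online bidding, where the best factor is $e$ (Chrobak, Kenyon, Noga and Young, 2008).

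\section{Model}

There are $K\ge2$ attributes $\theta=(\theta_1,\dots,\theta_K)'$, jointly normal with positive definite covariance matrix $\Sigma$. The payoff-relevant state is $\omega=\alpha'\theta$. The weights $\alpha_i$ are nonzero, and we take them to be positive by changing the signs of attributes. We call $(\Sigma,\alpha)$ the \emph{environment}.

At each time $t\ge0$ the agent chooses attention levels $\beta_i(t)\ge0$ with $\sum_i\beta_i(t)\le1$, possibly as a function of past observations. He observes
\[
dX_i^t=\beta_i(t)\theta_i\,dt+\sqrt{\beta_i(t)}\,d\mathcal B_i^t,
\]
where the $\mathcal B_i$ are independent Brownian motions. At a stopping time $\tau$ he takes an action $a$ and receives $u(\tau,a,\omega)$. A \emph{decision problem} is an action set together with a payoff function satisfying the following.

\begin{assumption}\label{as:delay}
For every normal belief about $\omega$, $\max_a\mathbb E[u(\tau,a,\omega)]$ is weakly decreasing in $\tau$.
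\end{assumption}

Write $q(t)=\int_0^t\beta(s)\,ds$ for cumulative attention. Given $q$, the posterior covariances of the attributes with $\omega$, and the posterior variance of $\omega$, are
\[
\gamma(q)=(\Sigma^{-1}+\diag(q))^{-1}\alpha,\qquad V(q)=\alpha'\gamma(q).
\]
The \emph{$t$-optimal} vector $n(t)$ minimizes $V$ over $q\ge0$ with $\sum_iq_i=t$. It is unique (LMS, Lemma 4), and hence continuous in $t$. Let $v(t)=V(n(t))$.

To run a strategy \emph{at speed $c$} is to acquire by time $t$ the information that it would ordinarily acquire by time $ct$. This takes $c$ units of attention per instant.

\begin{definition}
A strategy is \emph{$c$-uniformly optimal} if, in every decision problem, running it at speed $c$ and stopping optimally yields at least the supremum of the payoffs attainable with the unit budget.
\end{definition}

The strategy may depend on the environment but not on the decision problem. The benchmark may depend on both, and on the history. The main theorem of LMS says that $c=1$ is attainable under any one of three conditions:
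\begin{itemize}
\item $\Sigma^{-1}$ has non-positive off-diagonal entries;
\item $\Sigma$ has non-positive off-diagonal entries and $\Sigma\alpha\ge0$;
\item $\Sigma^{-1}$ is diagonally dominant.
\end{itemize}
We impose none of them.

\section{Main Results}

Section \ref{sec:two} gives the best factor for two attributes, and Section \ref{sec:K} treats any number. Section \ref{sec:exact} characterizes the environments in which the factor is $1$. The ideas are explained in Section \ref{sec:explain}, and the proofs are in the appendix.

\subsection{Two Attributes}\label{sec:two}

Let $\sigma>0$ solve
\begin{equation}\label{eq:sigma}
(1+\sigma)^2=\max_{\substack{\varepsilon,\delta\ge0\\ \varepsilon+\delta\le1}}
\big[(1-\varepsilon)^2+\varepsilon\delta\big]\left[1+\frac{\varepsilon\delta}{(\delta+\sigma)^2}\right],
\end{equation}
and put $c_2=(1+\sigma)^2$. There is exactly one solution, because the right side is continuous and weakly decreasing in $\sigma$, and diverges as $\sigma\downarrow0$. Numerically, $\sigma\approx0.0678$ and $c_2\approx1.140$.

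\begin{theorem}\label{thm:two}
Every environment with $K=2$ has a deterministic $c_2$-uniformly optimal strategy. For each $c<c_2$, some environment with $K=2$ has no $c$-uniformly optimal strategy.
\end{theorem}

LMS show that with two attributes, $c=1$ is attainable exactly when $\Cov(\omega,\theta_1+\theta_2)\ge0$. Theorem \ref{thm:two} gives the largest possible cost of violating that condition.

\subsection{$K$ Attributes}\label{sec:K}

Define the \emph{look-ahead strategy} by
\[
\beta(t)=\frac{n(2t)}{2t}\qquad(t>0).
\]
It is deterministic, and it requires only the solutions to the static problems.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] In every environment, the look-ahead strategy is $\frac43$-uniformly optimal. Its cumulative attention satisfies
\[
V(q(t))\le v(3t/4)\le\tfrac43\,v(t)\qquad\text{for all }t\ge0.
\]
\item[(b)] In every environment, there is also a deterministic $\frac43$-uniformly optimal strategy that, from some finite time on, satisfies $q(t)=n(t)$ and allocates attention in proportion to $\alpha$.
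\item[(c)] Some environment with $K=3$ has no $1.15$-uniformly optimal strategy.
\end{enumerate}
\end{theorem}

\begin{example}
LMS show that no strategy is optimal in all decision problems when $\Sigma=\left(\begin{smallmatrix}10&-3\\-3&1\end{smallmatrix}\right)$ and $\alpha=(1,4)'$. Here $n_1(t)$ equals $t$ on $[0,\frac14]$, falls linearly to $0$ on $[\frac14,1]$, stays at $0$ on $[1,3]$, and then equals $(t-3)/5$. The look-ahead strategy gives source 1 all attention until $t=\frac18$ and phases it out by $t=\frac12$. It returns to source 1 at $t=\frac32$, with a share that rises toward $\frac15$.
\end{example}

\subsection{Exact Optimality}\label{sec:exact}

Let $R(w)=(\alpha-w)'\Sigma(\alpha-w)$ be the prior variance of $\omega-w'\theta$. The \emph{regression test} starts from $q=0$ and proceeds in rounds. In each round, put $\gamma=\gamma(q)$, $\lambda=\|\gamma\|_\infty$ and $A=\{i:\gamma_i=\lambda\}$. Regress $\omega$ on the attributes in $A$ with non-negative coefficients:
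\[
b=\argmin\{R(x):x\ge0,\ x_i=0\text{ for }i\notin A\},\qquad g=\Sigma(\alpha-b).
\]
Thus $g_i$ is the prior covariance of $\theta_i$ with the residual. The round \emph{passes} if
\begin{equation}\label{eq:pass}
g_i=0\ \text{ whenever }q_i>0,\qquad\text{and}\qquad g_i\ge0\ \text{ whenever }\gamma_i=-\lambda.
\end{equation}
If the round does not pass, the test \emph{fails}. If $g=0$, the test \emph{succeeds}. Otherwise, let $\bar z$ be the largest $z\ge0$ with $\|\gamma+zg\|_\infty\le\lambda$, and begin the next round from $q+(\bar z/\lambda)b$.

\begin{theorem}\label{thm:exact}
In every environment the test ends within $K$ rounds, and it succeeds if and only if some strategy is optimal in every decision problem.

If it succeeds in round $m$, there are times $0=t_0<t_1<\dots<t_m=\infty$ and sets $\emptyset\ne B_1\subsetneq\dots\subsetneq B_m=\{1,\dots,K\}$ such that the following strategy is optimal in every decision problem. On $[t_{k-1},t_k)$, allocate attention in proportion to the coefficients from regressing $\omega$ on $(\theta_i)_{i\in B_k}$. These coefficients are the vector $b$ of round $k$, and in the last stage they equal $\alpha$.
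\end{theorem}

When sources reach the largest $|\gamma_i|$ one at a time, the test is simple. Each entering attribute must covary positively with $\omega$ at the moment it enters, and the ordinary regression on the enlarged set must have no negative coefficient.

\begin{example}
The matrix
\[
\Sigma=\begin{pmatrix}19&3&0\\3&5&3\\0&3&2\end{pmatrix},
\]
taken from LMS, violates all three of their conditions. For $\alpha=(1,1,1)'$ the test succeeds. The agent attends to source 1 until $t=\frac1{13}$, to sources 1 and 2 in the ratio $7:13$ until $t=97$, and then to all three equally. For their weights $\alpha=(1,1,20)'$, the test fails in round 2, because attribute 1 enters with a negative covariance.
\end{example}

\section{Explanation of Results}\label{sec:explain}

\subsection{Comparing Paths of Posterior Variance}

The first step removes the decision problem from the analysis.

\begin{lemma}\label{lem:dynamic}
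A deterministic strategy is $c$-uniformly optimal if and only if $V(q(ct))\le v(t)$ for all $t$. If some strategy is $c$-uniformly optimal, then so is some deterministic strategy.
\end{lemma}

We therefore look for one increasing path of cumulative attention that meets a variance target at every deadline.

\subsection{Looking Ahead}

Convexity of $V$ already gives a bound. Under the rule $\beta(t)=n(t)/t$, cumulative attention at time $et$ is at least $\int_t^{et}n(s)\,ds/s$. This is an average of vectors with variance at most $v(t)$, so the factor $e$ is attainable. But this argument discards everything learned before time $t$.

To do better, we split the error of the best estimate for each deadline into two parts. One is the error that would remain if the signals were noiseless, and the other is signal noise. When estimates are averaged, the first part is at most averaged, while the second part shrinks. Both parts can be expressed through the marginal value of attention $-v'(t)$. This marginal value falls over time, but never faster than $1/t^2$. These two restrictions allow us to choose one set of averaging weights that works in all environments.

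\subsection{Two Deadlines}

With two sources, the allocations that meet a given target form an interval. An increasing path through these intervals exists as soon as every \emph{pair} of targets can be met together. The problem with two deadlines can be solved by duality, and this leads to \eqref{eq:sigma}. The worst environments have two almost collinear attributes, one of which is quick to learn while the other is a slightly better proxy for the state.

\section{Application: The Cost of Delay}

Running a strategy faster is the same as making delay cheaper. So the results can be restated for an agent who has only the unit budget.

\begin{corollary}
In any decision problem $u$, the look-ahead strategy with the unit budget attains at least the optimal value of the problem $u(\frac43\tau,a,\omega)$. When $K=2$, some deterministic strategy has the same property with $c_2$ in place of $\frac43$.
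\end{corollary}

\noindent This follows by applying Theorems \ref{thm:two} and \ref{thm:main} to the rescaled problem. With a linear waiting cost or exponential discounting, the loss from using the look-ahead strategy is therefore at most the loss from raising the cost or the discount rate by one third. In the binary choice problem with unequal learning speeds, which LMS analyze under their covariance condition, the factor $c_2$ applies to every prior.

\section{Discussion}\label{sec:discussion}

A single attention strategy can serve all decision problems in any environment, at a bounded cost in attention. Two questions remain.

\smallskip
\textbf{The best constant.} The smallest factor that suffices in all environments lies between $1.15$ and $4/3$. We have not found its value, and we do not claim that the look-ahead strategy attains it.

\smallskip
\textbf{Tailored strategies.} When the regression test fails, our results bound the gain from tailoring attention to a particular decision problem. They do not identify the exactly optimal strategy for that problem.

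\appendix

\section{Preliminaries}

\subsection{The Static Problem}

Define the concave function $D(\gamma)=2\alpha'\gamma-\gamma'\Sigma^{-1}\gamma$, and let
\[
\lambda(t)=\|\gamma(n(t))\|_\infty>0,\qquad w(t)=\diag(n(t))\,\gamma(n(t)).
\]
We read $x^2/0$ as $0$ if $x=0$ and as $\infty$ otherwise.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(a)] For $q\ge0$,
\[
V(q)=\min_w\Big\{R(w)+\sum_i\frac{w_i^2}{q_i}\Big\}=\max_\gamma\Big\{D(\gamma)-\sum_iq_i\gamma_i^2\Big\}.
\]
The extrema are attained at $w=\diag(q)\gamma(q)$ and at $\gamma=\gamma(q)=\Sigma(\alpha-w)$. The function $V$ is convex, with $\partial_iV=-\gamma_i(q)^2$.
\item[(b)] A vector $q\ge0$ with $\sum_iq_i=t$ is $t$-optimal if and only if it is supported on the indices that maximize $|\gamma_i(q)|$.
\item[(c)] For $t>0$, we have $|w_i(t)|=\lambda(t)n_i(t)$ and
\[
v(t)=R(w(t))+t\lambda(t)^2=\min_w\Big\{R(w)+\frac{\|w\|_1^2}{t}\Big\}=\max_\gamma\big\{D(\gamma)-t\|\gamma\|_\infty^2\big\}.
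\]
\item[(d)] We have $v'=-\lambda^2$. The function $\lambda$ is continuous and strictly decreasing, $t\lambda(t)$ is weakly increasing, and $w(t)\to\alpha$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For all $w$ and $\gamma$,
\[
R(w)\ge D(\gamma)-2\gamma'w,\qquad w_i^2/q_i-2\gamma_iw_i\ge-q_i\gamma_i^2.
\]
At the stated vectors both are equalities, and the common value is $\alpha'\gamma(q)$. The maximum formula gives convexity and the derivative. Part (b) is then the first-order condition for a convex problem.

(c) The formula for $|w_i(t)|$ and the first equality follow from (a) and (b). The second equality holds because the minimum of $\sum_iw_i^2/q_i$ over $q\ge0$ with sum $t$ is $\|w\|_1^2/t$. By (a), $v(t)\ge D(\gamma)-t\|\gamma\|_\infty^2$ for all $\gamma$, and by (b) equality holds at $\gamma(n(t))$.

(d) The function $\lambda$ is continuous because $n$ is. By the last formula in (c), $v$ is convex with derivative $-\lambda^2$, so $\lambda$ weakly decreases. By the preceding formula, $v$ is concave in $1/t$ with slope $\|w(t)\|_1^2=t^2\lambda(t)^2$, so $t\lambda(t)$ weakly increases.

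By (a) and (b), $w(t)$ satisfies the optimality conditions for minimizing the strictly convex function $R(w)+2\lambda(t)\|w\|_1$. Hence $\lambda(t)=\lambda(t')$ implies $w(t)=w(t')$, and then $t=t'$ because $\|w(t)\|_1=t\lambda(t)$. Finally, $R(w(t))\le v(t)\le\|\alpha\|_1^2/t\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dynamic}}

Sufficiency follows the time-change argument of LMS (Lemma 5). Suppose $q$ is deterministic and $V(q(ct))\le v(t)$ for all $t$. Let $T(x)$ be the first $t$ with $V(0)-V(q(ct))\ge x$, and let $U(t,y,s)$ be the highest expected payoff from acting at time $t$ with belief $\mathcal N(y,s)$.

Take any unit-budget strategy, with cumulative attention $\tilde q$ and stopping time $\tau$. The posterior mean $Y_t$ of $\omega$ is a continuous martingale with
\[
\langle Y\rangle_t=V(0)-V(\tilde q(t))\le V(0)-v(t).
\]
By the Dambis--Dubins--Schwarz theorem (Revuz and Yor, 1999, Chapter V, Theorem 1.7), $Y_t=Y_0+W_{\langle Y\rangle_t}$, where $W$ is a Brownian motion in a filtration for which $\nu=\langle Y\rangle_\tau$ is a stopping time. Since $T(\nu)\le\tau$, Assumption \ref{as:delay} bounds the payoff by
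\[
\mathbb E\,U\big(T(\nu),\,Y_0+W_\nu,\,V(0)-\nu\big).
\]
Under $q$ at speed $c$, the posterior mean at time $T(x)$ is also a Brownian motion in $x$. So the agent using $q$ can attain this expression for any stopping time of the natural filtration of $W$. A larger filtration in which $W$ remains Brownian only adds randomized stopping times, and these do not raise the supremum.

Conversely, suppose a possibly history-dependent strategy is $c$-uniformly optimal. Fix $t$, and take $u=-(a-\omega)^2-C\mathbf 1\{\tau>t\}$ with $C>V(0)$. It is optimal to stop at $t$, so $\mathbb E\,V(q(ct))\le v(t)$. By convexity, $V(\mathbb E\,q(ct))\le v(t)$. Since $\mathbb E\,q(\cdot)$ is the cumulative attention of a deterministic strategy, both remaining claims follow. \qed

\subsection{Environments for the Lower Bounds}

\begin{lemma}\label{lem:lower}
For $j=1,\dots,K$, fix real numbers $g_j,h_j$, positive numbers $\mu_j,\Lambda_j$, and times $0=t_0<t_1<\dots<t_K$. Put
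\[
M_j=\max_k\frac1{\Lambda_k}\sum_{i\ge j}\mu_i(g_i+h_k)^2.
\]
If
\begin{equation}\label{eq:lower}
c\sum_j(t_j-t_{j-1})M_j<\sum_j\mu_j\Big(2g_j+2h_j-\frac{\Lambda_j}{t_j}\Big),
\end{equation}
then some environment with $K$ sources has no $c$-uniformly optimal strategy.
\end{lemma}

\begin{proof}
Let $\rho>0$ be small. Take independent centered normals $\xi,\eta,\zeta_1,\dots,\zeta_K$, where $\xi$ has variance $1/\rho$ and the others have variance $1$. Set
\[
\theta_k=\frac{\xi+\rho(h_k\eta+\zeta_k)}{\sqrt{\Lambda_k}},\qquad
\tilde\omega=\xi+\frac\eta\rho,\qquad\omega=\mathbb E[\tilde\omega\mid\theta].
\]
The covariance matrix of $\theta$ has full rank. Let $C=\Var(\tilde\omega-\omega)$. By Lemma \ref{lem:static}(a),
\[
V(q)+C=\min_w\Big\{\Var(\tilde\omega-w'\theta)+\sum_kw_k^2/q_k\Big\}.
\]
Putting attention $t_j$ and weight $\sqrt{\Lambda_j}$ on source $j$ alone gives
\[
v(t_j)+C\le\rho^{-2}-2h_j+\Lambda_j/t_j+\rho^2(h_j^2+1).
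\]
Next let $r=\eta/\rho+\rho g_j\xi$, so that $\Cov(r,\theta_k)=(g_j+h_k)/\sqrt{\Lambda_k}$. Apply $\Var(Z)\ge2\Cov(Z,r)-\Var(r)$ to $Z=\tilde\omega-w'\theta$, and minimize over $w$. This gives
\[
V(q)+C\ge\rho^{-2}+2g_j-\rho g_j^2-\sum_kq_k\frac{(g_j+h_k)^2}{\Lambda_k}.
\]

Now take any deterministic strategy. Evaluate the last inequality at $q(ct_j)$, subtract the bound on $v(t_j)+C$, multiply by $\mu_j$, and sum over $j$. Each unit of attention spent between $ct_{j-1}$ and $ct_j$ lowers the resulting bound by at most $M_j$. By \eqref{eq:lower}, for small $\rho$ the sum
\[
\sum_j\mu_j\big[V(q(ct_j))-v(t_j)\big]
\]
exceeds a positive constant that does not depend on the strategy.

The vectors $q(ct_j)$ range over a compact set, so this remains true after a small change in $\alpha$. We can thus make all weights nonzero, and then positive by changing signs. Lemma \ref{lem:dynamic} completes the proof.
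\end{proof}

\section{Proof of Theorem \ref{thm:two}}

\subsection{Meeting Two Deadlines}

\begin{lemma}\label{lem:pair}
In any environment and for any $0<t_1<t_2$, there are vectors $0\le q^{(1)}\le q^{(2)}$ with $\sum_iq_i^{(j)}=c_2t_j$ and $V(q^{(j)})\le v(t_j)$ for $j=1,2$.
\end{lemma}

\begin{proof}
The pairs satisfying the linear constraints form a compact convex set, and $V$ is convex. By the minimax theorem and continuity, it suffices to show that for all $\mu_1,\mu_2>0$ the minimum of $\sum_j\mu_jV(q^{(j)})$ is at most $\sum_j\mu_jv(t_j)$.

Take a minimizing pair, let $\gamma^{(j)}=\gamma(q^{(j)})$, and put
\[
M_1=\max_i\big[\mu_1(\gamma_i^{(1)})^2+\mu_2(\gamma_i^{(2)})^2\big],\qquad
M_2=\max_i\mu_2(\gamma_i^{(2)})^2>0.
\]
By the first-order conditions, $q^{(1)}$ is supported on the indices attaining $M_1$, and $q^{(2)}-q^{(1)}$ on those attaining $M_2$. Lemma \ref{lem:static}(a) therefore gives
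\begin{equation}\label{eq:online}
\sum_j\mu_jV(q^{(j)})=\sum_j\mu_jD(\gamma^{(j)})-c_2\big[t_1M_1+(t_2-t_1)M_2\big].
\end{equation}

Let $y=\sqrt{\mu_1/\mu_2}$ and $d=\sqrt{M_1/M_2-1}$. For $0\le\varepsilon\le1/(1+y^2)$, put $\delta=\varepsilon y^2$, so that $\varepsilon+\delta\le1$. Define
\[
\hat\gamma^{(1)}=(1-\varepsilon)\gamma^{(1)}+\varepsilon\gamma^{(2)},\qquad
\hat\gamma^{(2)}=\delta\gamma^{(1)}+(1-\delta)\gamma^{(2)},\qquad
H_j=\frac{\mu_j\|\hat\gamma^{(j)}\|_\infty^2}{M_2}.
\]
Since $\mu_1\varepsilon=\mu_2\delta$, Lemma \ref{lem:static}(c) and the concavity of $D$ give
\[
\sum_j\mu_jv(t_j)\ge\sum_j\mu_jD(\gamma^{(j)})-M_2(t_1H_1+t_2H_2).
\]
Comparing with \eqref{eq:online}, it is enough to choose $\varepsilon$ so that
\begin{equation}\label{eq:H}
H_2\le c_2\qquad\text{and}\qquad H_1+H_2\le c_2(1+d^2).
\end{equation}

Fix a source $i$ and let $x_j=\sqrt{\mu_j/M_2}\,\gamma_i^{(j)}$. Then $x_1^2+x_2^2\le1+d^2$ and $|x_2|\le1$. Rescaled in the same way, $\hat\gamma_i^{(1)}$ and $\hat\gamma_i^{(2)}$ become
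\[
(1-\varepsilon)x_1+\varepsilon yx_2\qquad\text{and}\qquad\varepsilon yx_1+(1-\delta)x_2.
\]
By Cauchy--Schwarz,
\[
H_1\le(1+d^2)\big[(1-\varepsilon)^2+\varepsilon\delta\big],\qquad
H_2\le(1+d^2)\big[(1-\delta)^2+\varepsilon\delta\big].
\]

\textbf{Case 1: $y\ge d$.} Take $\varepsilon=1/(1+y^2)$, so that $\varepsilon+\delta=1$. Then $H_1\le(1+d^2)\delta$ and $H_2\le(1+d^2)\varepsilon\le1$, which gives \eqref{eq:H}.

\textbf{Case 2: $y<d$.} Write
\[
\varepsilon yx_1+(1-\delta)x_2=\frac{\varepsilon y}d(dx_1+x_2)+\Big(1-\delta-\frac{\varepsilon y}d\Big)x_2.
\]
Both coefficients are non-negative and $|dx_1+x_2|\le1+d^2$. Hence $H_2\le[1+\varepsilon y(d-y)]^2$. Take the largest $\varepsilon\le1/(1+y^2)$ with $\varepsilon y(d-y)\le\sigma$, so that $H_2\le c_2$.

If $\varepsilon=1/(1+y^2)$, then $H_1\le(1+d^2)y^2/(1+y^2)\le d^2$. Otherwise $\varepsilon yd=\delta+\sigma$, so $d^{-2}=\varepsilon\delta/(\delta+\sigma)^2$, and \eqref{eq:sigma} gives
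\[
H_1\le d^2(1+d^{-2})\big[(1-\varepsilon)^2+\varepsilon\delta\big]\le c_2d^2.
\]
In both subcases \eqref{eq:H} holds.
\end{proof}

\subsection{Meeting All Deadlines}

Let $K=2$. The set of $x\in[0,c_2t]$ with $V(x,c_2t-x)\le v(t)$ is a nonempty closed interval $[\underline x(t),\overline x(t)]$. For $s<t$, Lemma \ref{lem:pair} gives
\[
\underline x(s)\le\overline x(t),\qquad\underline x(t)\le\overline x(s)+c_2(t-s),
\]
and these are immediate when $s=0$. Define
\[
x(t)=\sup_{s\ge0}\big[\underline x(s)-c_2\max\{s-t,0\}\big].
\]
The two inequalities show that $\underline x(t)\le x(t)\le\overline x(t)$. The function $x$ is weakly increasing and $c_2$-Lipschitz, being a supremum of such functions. So $q(c_2t)=(x(t),c_2t-x(t))$ defines a deterministic strategy. It is $c_2$-uniformly optimal by Lemma \ref{lem:dynamic}.

\subsection{Sharpness}

Let $(\varepsilon,\delta)$ attain the maximum in \eqref{eq:sigma}. Put
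\[
s=1-\varepsilon-\delta,\qquad X=(1-\varepsilon)^2+\varepsilon\delta=1-\varepsilon-\varepsilon s,\qquad Y=1+\frac{\varepsilon\delta}{(\delta+\sigma)^2}.
\]
Since $XY=c_2>1$, both $\varepsilon$ and $\delta$ are positive. If $s\le\sigma$, then $X\le1-\varepsilon\le\delta+\sigma$, and so $XY\le1-\varepsilon+\varepsilon\delta/(\delta+\sigma)\le1$. Hence $\sigma<s<1$.

Apply Lemma \ref{lem:lower} with
\[
\mu=(\delta,\varepsilon),\qquad g=\Big(\frac{1-\varepsilon}s,\frac\delta s\Big),\qquad h=\Big(0,\frac\delta\sigma-\frac\delta s\Big),
\]
\[
\Lambda=\Big(\frac{\delta X}{s^2},\frac{\delta(\delta+\sigma)^2Y}{\sigma^2}\Big),\qquad
t_1=\frac\delta s,\qquad t_2=\frac{(\delta+\sigma)^2Y}{\sigma(1+\sigma)}.
\]
The times are ordered, because
\[
\frac{t_2}{t_1}>\frac{s(1-s+2\sigma)}{\sigma(1+\sigma)}=1+\frac{(s-\sigma)(1+\sigma-s)}{\sigma(1+\sigma)}>1.
\]
We have $g_1+h_2=1+\delta/\sigma$ and $g_2+h_2=\delta/\sigma$. It follows that $M_1=1$ and
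\[
M_2=\max\Big\{\frac{\varepsilon\delta}X,\ \frac{\varepsilon\delta}{(\delta+\sigma)^2Y}\Big\}=1-\frac1Y,
\]
where the second term is the larger because $1-\varepsilon>\delta+\sigma$. Condition \eqref{eq:lower} becomes
\[
c\left[\frac\delta{sY}+\frac{\varepsilon\delta}{\sigma(1+\sigma)}\right]<\frac{\delta X}s+\frac{\varepsilon\delta(1+\sigma)}\sigma.
\]
Since $XY=(1+\sigma)^2=c_2$, the right side is $c_2$ times the bracket. So the condition holds for every $c<c_2$. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Averaging the Static Estimates}

Fix $t>0$ and let $T=2t$. Under the look-ahead strategy,
\[
q(t)=\int_0^1\frac{n(sT)}{2s}\,ds.
\]
Put $p(s)=T\lambda(sT)^2$. By Lemma \ref{lem:static}, $p$ is positive and decreasing, $s^2p(s)$ is weakly increasing, and
\[
\frac d{ds}v(sT)=-p(s),\qquad R(w(sT))=v(sT)-sp(s).
\]

Let $\pi$ be a bounded probability density on $[0,1]$, with distribution function $\Pi$. Set $\bar w=\int_0^1\pi(s)w(sT)\,ds$. Since $|w_i(sT)|=\lambda(sT)n_i(sT)$, Cauchy--Schwarz gives
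\[
\bar w_i^2\le q_i(t)\int_0^12s\,\pi(s)^2\lambda(sT)^2n_i(sT)\,ds.
\]
Because $\sum_in_i(sT)=sT$, it follows that $\sum_i\bar w_i^2/q_i(t)\le\int_0^12s^2\pi^2p\,ds$. By Lemma \ref{lem:static}(a) and the convexity of $R$,
\[
V(q(t))\le\int_0^1\pi(s)\big[v(sT)-sp(s)\big]\,ds+\int_0^12s^2\pi(s)^2p(s)\,ds.
\]
Subtract $v(3t/4)=v(3T/8)$, write $v(sT)-v(3T/8)=-\int_{3/8}^sp$, and change the order of integration. We obtain
\begin{equation}\label{eq:kernel}
V(q(t))-v(3t/4)\le\int_0^1k(s)p(s)\,ds,
\end{equation}
where
\[
k(s)=\Pi(s)-\mathbf 1\{s>\tfrac38\}-s\pi(s)+2s^2\pi(s)^2.
\]

\subsection{Choosing the Weights}

Let $\kappa=(2\log2-1)/3$, so that $0.128<\kappa<0.129$, and let $s_0=3\kappa/4$. Take
\[
\pi(s)=\begin{cases}0&s<s_0,\\ 4/3&s_0\le s\le1/2,\\ 2/(3s)&1/2<s\le1.\end{cases}
\]
Its integral is $\frac23-\kappa+\frac23\log2=1$. Substituting,
\[
k(s)=\begin{cases}0&s<s_0,\\[2pt] \frac{32}9s^2-\kappa-\mathbf 1\{s>\frac38\}&s_0\le s\le1/2,\\[2pt] \frac23\log s+\frac29&1/2<s\le1.\end{cases}
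\]
Split $[s_0,1]$ into $I_1=[s_0,\frac4{15}]$, $I_2=[\frac4{15},\frac7{15}]$ and $I_3=[\frac7{15},1]$. The function $k$ changes sign exactly once on each:
\begin{itemize}
\item on $I_1$, from negative to positive, at $s_1=\sqrt{9\kappa/32}$;
\item on $I_2$, from positive to negative, at $s_2=3/8$;
\item on $I_3$, from negative to positive, at $s_3=e^{-1/3}$.
\end{itemize}
Since $p$ decreases and $s^2p(s)$ weakly increases,
\[
\int_0^1kp\,ds\le p(s_1)\int_{I_1}k\,ds+s_2^2\,p(s_2)\int_{I_2}\frac k{s^2}\,ds+p(s_3)\int_{I_3}k\,ds.
\]
The three integrals are
\begin{align*}
\int_{I_1}k\,ds&=\Big(\frac4{15}-s_0\Big)\left[\frac{32}{27}\Big(\frac{16}{225}+\frac\kappa5+\frac{9\kappa^2}{16}\Big)-\kappa\right]<\Big(\frac4{15}-s_0\Big)(0.126-0.128),\\
\int_{I_2}\frac k{s^2}\,ds&=\frac{59}{315}-\frac{45\kappa}{28}<0.188-0.205,\\
\int_{I_3}k\,ds&=\left[\frac{2524}{91125}-\frac{1+\kappa}{30}\right]+\left[\frac\kappa2-\frac1{18}\right]=\frac{7\kappa}{15}-\frac{5576}{91125}<0.0602-0.0611.
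\end{align*}
All three are negative. So \eqref{eq:kernel} gives $V(q(t))\le v(3t/4)$, and Lemma \ref{lem:dynamic} applies with $c=\frac43$. The inequality $v(3t/4)\le\frac43v(t)$ follows from the minimum formula in Lemma \ref{lem:static}(c). This proves part (a).

\subsection{The Last Stage}

Let $\bar\alpha=\alpha/\|\alpha\|_1$, and let $\mathbf 1$ be the vector of ones. For small $\ell>0$, the vector $x=\alpha/\ell-\Sigma^{-1}\mathbf 1$ is positive and satisfies $\gamma(x)=\ell\mathbf 1$. By Lemma \ref{lem:static}(b), $n(t)-t\bar\alpha$ is therefore constant for all large $t$. Under the look-ahead strategy it follows that $q(t)=t\bar\alpha+O(\log t)$. Since $\bar\alpha$ is positive, every sufficiently large $t^*$ satisfies
\[
n(7t^*/8)\le q(t^*)\le n(7t^*/6).
\]
Follow the look-ahead strategy until $t^*$. Then use the constant allocation that reaches $n(7t^*/6)$ at time $7t^*/6$, and use $\bar\alpha$ afterwards. On the middle interval the variance is at most $v(7t^*/8)\le v(3t/4)$. After it, the variance equals $v(t)$. This proves part (b).

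\subsection{The Lower Bound}

Apply Lemma \ref{lem:lower} with $K=3$, times $(t_1,t_2,t_3)=(16,77,290)$, and
\[
g=(12,4,1),\qquad h=(-2,0,4),\qquad\mu=(1,8,10),\qquad\Lambda=(142,282,1557).
\]
The sums $\sum_{i\ge j}\mu_i(g_i+h_k)^2$, with rows indexed by $j$ and columns by $k$, are
\[
\begin{pmatrix}142&282&1018\\42&138&762\\10&10&250\end{pmatrix}.
\]
Thus $M_1=1$, $M_2=762/1557$ and $M_3=250/1557$. The sum on the left of \eqref{eq:lower} is $16+99732/1557<80.06$. The right side is
\[
184-\frac{142}{16}-\frac{2256}{77}-\frac{15570}{290}>92.13.
\]
Since $1.15\times80.06<92.07$, part (c) follows. \qed

\section{Proof of Theorem \ref{thm:exact}}

By Lemma \ref{lem:dynamic} and the uniqueness of $n(t)$, some strategy is optimal in every decision problem if and only if $n$ is weakly increasing in each coordinate. In that case the strategy with $q(t)=n(t)$ is optimal.

\subsection{Rounds That Pass}

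We show by induction that each round starts from a vector $q$ with $\gamma_i=\lambda$ whenever $q_i>0$. This holds at $q=0$, and by Lemma \ref{lem:static}(b) it makes $q$ optimal for its total attention.

The regression vector $b$ is characterized by its constraints together with
\begin{equation}\label{eq:nnls}
g_i\le0\ \text{ for }i\in A,\qquad g_i=0\ \text{ whenever }b_i>0.
\end{equation}
Suppose the round passes. Then $\diag(q)g=\diag(b)g=0$ and $\diag(b)\gamma=\lambda b$. Using $\Sigma^{-1}g=\alpha-b$, we get for all $z\ge0$
\[
\Big(\Sigma^{-1}+\diag\big(q+\tfrac z\lambda b\big)\Big)(\gamma+zg)=\alpha+z(\alpha-b)+zb=(1+z)\alpha.
\]
That is,
\begin{equation}\label{eq:step}
\gamma\Big(q+\frac z\lambda b\Big)=\frac{\gamma+zg}{1+z}.
\end{equation}
By \eqref{eq:pass} and \eqref{eq:nnls}, $g_i\gamma_i\le0$ whenever $|\gamma_i|=\lambda$. Hence $\bar z>0$, where we set $\bar z=\infty$ if $g=0$. It also follows that $g\ne\gamma$, so \eqref{eq:step} forces $b\ne0$.

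For $z\le\bar z$, the vector \eqref{eq:step} has maximum norm $\lambda/(1+z)$, and it equals this number on the supports of $q$ and $b$. This completes the induction. It also shows that $n$ follows the segment from $q$ in the direction $b\ge0$.

\subsection{Nested Stages}

Let $B_k$ be the union of the supports of $b$ in the first $k$ rounds, all of which we suppose to pass. In round $k$, the vector $b$ is supported in $B_k$ and $g$ vanishes on $B_k$. So $b$ is the ordinary regression vector of $\omega$ on $(\theta_i)_{i\in B_k}$.

Suppose round $k+1$ passes with $B_{k+1}=B_k$. Then it has the same $b$ and $g$ as round $k$. Its step is positive, so by \eqref{eq:step} the inequality $\|\gamma+zg\|_\infty\le\lambda$ of round $k$ holds beyond $\bar z$. This is a contradiction, and so the sets grow strictly.

Once $B_k=\{1,\dots,K\}$, we have $b=\alpha$ and $g=0$. The test therefore ends within $K$ rounds. If it succeeds, its segments trace out all of $n$. Then $n$ is weakly increasing and has the stated stages.

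\subsection{Necessity}

Suppose $n$ is weakly increasing. If $n_i(t)>0$, then $|\gamma_i(n(s))|=\lambda(s)>0$ for all $s\ge t$, so $\gamma_i(n(s))$ keeps the same sign. That sign is positive, since $w_i(s)\to\alpha_i>0$. Hence $\gamma_i(n(t))=\lambda(t)$ whenever $n_i(t)>0$, and $w(t)=\lambda(t)n(t)$ for all $t$.

Consider a round that starts from $q=n(\underline t)$. By continuity, we can choose $t>\underline t$ so close to $\underline t$ that $n(t)$ is supported in $A$. Put
\[
z=\frac\lambda{\lambda(t)}-1>0,\qquad x=\frac\lambda z\big(n(t)-q\big)\ge0,\qquad\tilde g=\Sigma(\alpha-x).
\]
Then $w(t)=(\lambda q+zx)/(1+z)$, and Lemma \ref{lem:static}(a) gives
\[
\gamma(n(t))=\frac{\gamma+z\tilde g}{1+z}.
\]
So $\|\gamma+z\tilde g\|_\infty\le\lambda$, and $\gamma_i+z\tilde g_i=\lambda$ whenever $n_i(t)>0$. It follows that $\tilde g\le0$ on $A$, that $\tilde g$ vanishes on the supports of $x$ and $q$, and that $\tilde g_i\ge0$ whenever $\gamma_i=-\lambda$. By \eqref{eq:nnls}, $x=b$ and $\tilde g=g$. Thus \eqref{eq:pass} holds. Every round passes, and the test succeeds. \qed

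\end{document}
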